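\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Invariance of the thin-thick decomposition]{A short proof of the blow-spherical invariance of the thin-thick decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Fernandes and Grandjean split a definable germ into a thin zone and a thick zone, and showed that blow-spherical equivalence preserves the topology of this decomposition. We derive their theorem from an elementary lemma on product neighborhoods, applied inside the spherical modification. One argument covers normally embedded and arbitrary germs, and the equivalence need not be definable.
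\end{abstract}
\maketitle

\section{Introduction}

The thin-thick decomposition entered Lipschitz geometry with the classification of normal complex surface germs by Birbrair, Neumann and Pichon \cite{BNP}. Birbrair, Fernandes and Grandjean \cite{BFG} carried it over to real definable germs. They blow up the origin spherically, so that the tangent directions become a subset of the modified germ, and they call a direction simple if near it the modification consists of finitely many half-spaces glued along the tangent link. The thin zone is a horn around the non-simple directions, and the thick zone is what remains.

The main theorem of \cite{BFG} concerns two germs whose modifications are homeomorphic by a map respecting the tangent links. It says that their thick zones are homeomorphic, multiplicity by multiplicity, and that their punctured thin zones are homotopy equivalent. For normally embedded germs of dimension at most five, the thin zones are homeomorphic too. The argument given there compares conical neighborhoods by curve selection and then passes to links. In low dimensions it appeals to the fact that h-cobordant manifolds are homeomorphic, which for $3$-manifolds rests on geometrization (see \cite[Theorem C]{HJ} for the orientable case). Arbitrary germs are reduced to normally embedded ones through the normal embedding theorem, pancake decompositions and metric tangent cones.

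We start from a different observation. In the modification, \emph{the thick zone is itself a product neighborhood of the set of simple directions}, with that set removed. The non-simple directions also have a product neighborhood, whose base has, away from the tangent link, the homotopy type of the punctured thin zone. Now any two product neighborhoods of one set have bases that become homeomorphic after multiplication by $\R$, and the factor $\R$ is just what a punctured cone provides. So the equivalence is used only to identify two neighborhoods. We never compare links, and we need neither curve selection, nor a normal embedding, nor a classification of h-cobordisms.

Apart from basic o-minimal geometry, the invariance in arbitrary dimension (Theorems \ref{thm:NE}(1) and \ref{thm:gen}) uses only Lemma \ref{lem:tube}, which is proved below. The supplement in dimension at most five uses regular neighborhoods and, in dimension five only, the three-dimensional Poincar\'e conjecture. We also reprove the description of the thick zone as a cone; this is the only place where Brown's collaring theorem is needed.

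The proof of Lemma \ref{lem:tube} is the infinite repetition argument of Mazur and Stallings \cite{Ma,St}; see \cite[Section 3]{HJ} for closed manifolds, and \cite{KR} for the closely related uniqueness of open mapping cylinder neighborhoods. The two-parameter family to which we apply Hardt's theorem comes from \cite{BFG}. Definable neighborhoods of the non-simple directions in the modification were already considered in \cite{BFG0}, and non-definable blow-spherical homeomorphisms are studied in \cite{Sa}. What we add is the way these tools are applied to the two zones.

Section 2 contains the whole argument, in the setting of normally embedded germs. Section 3 adds the multiplicities.

\section{The normally embedded case}

Fix a polynomially bounded o-minimal structure on the real field \cite{vdD,Co}. We use Hardt's theorem \cite{Har,vdD,Co}: given a continuous definable map and finitely many definable subsets of its source, the target has a finite definable partition over each piece of which the map is a product, compatibly with the subsets.

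Let $X\subset\R^n$ be a closed definable set, of dimension $d$ at $0$. Its \emph{spherical modification} is the compact definable set
$$\tilde X=\text{closure of }\{(x/\|x\|,\|x\|): x\in X,\ 0<\|x\|\le1\}\subset S^{n-1}\times[0,1].$$
We write $(u,r)$ for its coordinates. The \emph{tangent link} is $L=L_0X=\tilde X\cap\{r=0\}$, and we identify $\tilde X\setminus L$ with the part of $X\setminus0$ in the unit ball.

\begin{definition}
The germs $(X,0)$ and $(Y,0)$ are \emph{blow-spherically equivalent} if some homeomorphism $h$ between open neighborhoods of $L_0X$ in $\tilde X$ and of $L_0Y$ in $\tilde Y$ carries $L_0X$ onto $L_0Y$.
\end{definition}

\begin{definition}\label{def:simpleNE}
Suppose that $X$ is normally embedded, that is, its inner and outer metrics are equivalent. A direction $v\in L$ is \emph{simple} if, near $v$, the space $\tilde X$ is a topological $d$-manifold with boundary $L$. We denote by $L_G$ the set of simple directions and put $L_F=L\setminus L_G$.
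\end{definition}

\begin{remark}\label{rem:def}
The set $L_G$ is open in $L$. It is definable, because in a triangulation of $(\tilde X,L)$ the local type of this pair is constant along each open simplex. So $L_F$ is compact and definable. Every blow-spherical equivalence preserves $L_G$ and $L_F$.
\end{remark}

For a space $P$, the \emph{cone} $C(P)$ is $P\times(0,1)$ together with a vertex, whose basic neighborhoods are obtained by adding to it the sets $P\times(0,t)$. If $P$ lies in the unit sphere, $C(P)$ is homeomorphic to the straight cone $c(P)=\{0\}\cup\R_{>0}P$. The product neighborhoods that we need are the following.

\begin{definition}
A \emph{tube} with \emph{core} $A$ and \emph{base} $P$ is a metrizable space $T$ with a proper continuous map $(b,t):T\to B\times[0,1)$, where $B$ is a metric space, and an identification $T\setminus A=P\times(0,1)$. We require that $A=\{t=0\}$ and that, on $P\times(0,1)$, the function $t$ is the second coordinate and $b$ depends only on the first. A \emph{subtube} is a set $\{t\le\varphi(b)\}$ with $\varphi:B\to(0,1)$ continuous.
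\end{definition}

The frontier of a subtube is a copy of $P$, and the region between two disjoint such frontiers, one below the other, is a cylinder $P\times[0,1]$. Moreover:
\begin{itemize}
\item[$(*)$] \emph{Every neighborhood of the core contains a subtube. Every neighborhood of the frontier of a subtube contains a band $\{|t-\varphi(b)|\le\psi(b)\}$ with $\psi>0$ continuous.}
\end{itemize}
Indeed, proper maps are closed, so the complement of an open neighborhood has closed image in $B\times[0,1)$. Take $\psi(y)$ smaller than the distance from $(y,\varphi(y))$ to this image. For the core, do the same with $\varphi=0$.

\begin{lemma}\label{lem:tube}
Let $T,T'$ be tubes with cores $A,A'$ and bases $P,P'$. Let $h$ be a homeomorphism between open neighborhoods of the cores, with $h(A)=A'$. Then there is a homeomorphism $P\times\R\to P'\times\R$ that changes the second coordinate by a bounded amount. In particular $C(P)\cong C(P')$, vertex going to vertex.

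If $\Lambda\subset P$ and $\Lambda'\subset P'$ are such that $h$ matches $\Lambda\times(0,1)$ with $\Lambda'\times(0,1)$, the homeomorphism can be chosen to carry $\Lambda\times\R$ onto $\Lambda'\times\R$.
\end{lemma}

\begin{proof}
Identify the two neighborhoods by $h$. Inside this common neighborhood, use $(*)$ to choose, from right to left,
$$D_0\subset D_0'\subset D_1\subset D_1',$$
where the $D_i$ are subtubes of $T$, the $D_i'$ are subtubes of $T'$, and each set lies in the interior of the next. The regions
$$U=D_0'\setminus\inter D_0,\qquad V=D_1\setminus\inter D_0',\qquad W=D_1'\setminus\inter D_1$$
have as their ends the successive frontiers $P,P',P,P'$. By $(*)$ these ends are collared. Denote gluing along ends by juxtaposition, and consider only homeomorphisms that respect the identifications of the ends with $P$ or $P'$. Because of the collars, gluing a cylinder to an end changes nothing. By construction
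$$UV\cong P\times[0,1],\qquad VW\cong P'\times[0,1].$$
Hence
$$VU\cong VU(VW)=V(UV)W\cong VW\cong P'\times[0,1].$$
Now bracket an infinite chain in two ways:
$$P\times\R\cong\cdots(UV)(UV)(UV)\cdots=\cdots(VU)(VU)(VU)\cdots\cong P'\times\R.$$
This homeomorphism sends $P\times[j,j+1]$ into $P'\times[j-1,j+1]$. After identifying $\R$ with $(0,1)$, it therefore extends over the vertices. In the situation of the last assertion, all the cylinders and collars above are products of pairs, so every step respects the marked subsets.
\end{proof}

We now define the two zones. Put $\delta(u,r)=\dist(u,c(L_F))$. This is a continuous definable function on $\tilde X$, and its zero set in $L$ is $L_F$. Apply Hardt's theorem to the family of triples
$$\{r=\rho\}\ \supset\ \{r=\rho,\ \delta\ge\eta\}\ \supset\ \{r=\rho,\ \delta=\eta\},\qquad \eta,\rho>0.$$
By cell decomposition, the family is trivial over an open set
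$$\Omega=\{0<\eta<\eta_0,\ 0<\rho<\theta(\eta)\},$$
with $\theta$ positive, continuous and definable. Let $M\supset K\supset Q$ be its fibre. Fix $a>0$ and a rational $\beta>1$ such that $(a\rho^{\beta-1},\rho)\in\Omega$ for all small $\rho>0$. By polynomial boundedness, every rational $\beta>1$ close enough to $1$ will do.

\begin{definition}
The \emph{thin zone} and the \emph{thick zone} of $X$ are
$$X_F=\{x\in X:\dist(x,c(L_F))\le a\|x\|^\beta\},\qquad X_G=X\setminus X_F,$$
both taken in an open ball of small radius $\eps$ centered at $0$.
\end{definition}

Put $g=(\delta/a)^{1/(\beta-1)}$, and correspondingly replace the coordinate $\eta$ on $\Omega$ by $\gamma=(\eta/a)^{1/(\beta-1)}$. Then
$$X_F\setminus0=\{0<r<\eps,\ g\le r\},\qquad X_G=\{0<r<\min(g,\eps)\}.$$
We take $\eps<1$ so small that $\Omega$ contains the triangle $\{0<\rho\le\gamma\le\eps\}$ and that, by Hardt's theorem again, the function $\max(g,r)$ on $(\tilde X,L)$ is trivial over $(0,\eps]$. Consider the following subsets of $\tilde X$:
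\begin{gather*}
T_G=\{r<\min(g,\eps)\}=L_G\cup X_G,\qquad T_F=\{\max(g,r)<\eps\},\\
\Sigma=\{\max(g,r)=\eps\},\qquad \Lambda=\Sigma\cap L,\qquad N=\{r=\eps,\ g\le\eps\}.
\end{gather*}
The sets $T_G$ and $T_F$ are open. The next proposition uses only that $L_F$ is a compact definable subset of $L$.

\begin{proposition}\label{prop:zones}\leavevmode
\begin{enumerate}
\item $T_G$ is a tube with core $L_G$. If $P$ is its base, then $X_G\cup\{0\}\cong C(P)$. More generally, for every open and closed $P_0\subset P$, the subset $\{0\}\cup(P_0\times(0,1))$ of $X$ is homeomorphic to $C(P_0)$.
\item $T_F$ is a tube with core $L_F$ and base $\Sigma$, and $L$ meets $T_F\setminus L_F$ in $\Lambda\times(0,1)$.
\item $X_F\cong C(N)$. The space $\Sigma\setminus\Lambda$ is obtained by attaching $Q\times(0,\eps]$ to $N$ along $Q\times\{\eps\}$, which is collared in $N$; here $r$ is the coordinate on $(0,\eps]$. In particular $X_F\setminus0$ is homotopy equivalent to $\Sigma\setminus\Lambda$.
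\end{enumerate}
The homeomorphisms with cones send $0$ to the vertex.
\end{proposition}

\begin{proof}
The trivialization over $\Omega$ restricts to two homeomorphisms
\begin{equation}\label{eq:triv}
\{(g,r)\in\Omega\}\cong Q\times\Omega,\qquad \{g\ge\eps,\ 0<r\le\eps\}\cong K\times(0,\eps].
\end{equation}
The first preserves $(g,r)$ and the second preserves $r$. They agree where $g=\eps$, since both come from the same trivialization.

(1) Let $P$ be $K$ with $Q\times(0,\eps]$ attached along $Q=Q\times\{\eps\}$. Let $b:P\to(0,\eps]$ be $\eps$ on $K$ and the second coordinate on $Q\times(0,\eps]$. Then \eqref{eq:triv} gives
$$X_G\cong\{(p,\rho):p\in P,\ 0<\rho<b(p)\},\qquad r=\rho,\quad \min(g,\eps)=b(p).$$
So $b=\min(g,\eps)$ and $t=r/b$ make $T_G$ a tube with base $P$. The map $(b,t):T_G\to(0,\eps]\times[0,1)$ is proper because the preimage of a compact set is closed in $\tilde X$. Next, the map
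$$(q,\gamma,\rho)\longmapsto\Big(q,\ \eps\,\frac{\gamma-\rho}{\eps-\rho},\ \rho\Big)\qquad(q\in Q,\ 0<\rho<\gamma\le\eps,\ \rho<\eps),$$
extended by the identity of $K\times(0,\eps)$, is a homeomorphism $X_G\to P\times(0,\eps)$ whose last coordinate is $r$. It moves points of $P$ only along the segments $\{q\}\times(0,\eps]$, so it respects every $P_0$. This gives the cones.

(2) Take for $B$ a point and $t=\max(g,r)/\eps$, and use the choice of $\eps$.

(3) The trivialization over the diagonal $\gamma=\rho$ gives $X_F\setminus0\cong N\times(0,\eps)$, preserving $r$. We have $\Sigma\setminus\Lambda=N\cup\{g=\eps,\ 0<r\le\eps\}$, and the second set is $Q\times(0,\eps]$ by \eqref{eq:triv}. As $\Omega$ is open, it contains a segment $[\eps',\eps]\times\{\eps\}$ with $\eps'<\eps$. The part of $N$ over this segment is the required collar.
\end{proof}

Recall Brown's theorem \cite{Br}: a locally collared subset $A$ of a metric space has an open neighborhood $A\times[0,1)$, with $A=A\times\{0\}$. Such a collar is a tube whose core and base are both $A$.

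\begin{theorem}[Thin-thick decomposition]\label{thm:decNE}
If $X$ is normally embedded, then $X_G\cup\{0\}$ is homeomorphic to the cone over $L_G$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:tube} to $T_G$ and a collar of $L_G$, and use Proposition \ref{prop:zones}(1).
\end{proof}

In low dimensions the thin zone has an equally simple model.

\begin{proposition}\label{prop:low}
If $X$ is normally embedded and $d\le5$, then $N\cong\Sigma$. Hence $X_F\cong C(\Sigma)$.
\end{proposition}

\begin{proof}
A continuous definable function on a compact definable set is affine on the simplices of some triangulation \cite[Chapter 4]{Co}. Triangulate $\Sigma$ in this way for the function $r$. Then $\Lambda=\{r=0\}$ is a full subcomplex. By Proposition \ref{prop:zones}(2) and Definition \ref{def:simpleNE}, the space $\Sigma\times\R$ is, near $\Lambda\times\R$, a topological $d$-manifold with boundary $\Lambda\times\R$. We check by the usual argument on links that $\Sigma$ is, near $\Lambda$, a PL manifold with boundary $\Lambda$.

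Let $\sigma$ be a simplex with a vertex in $\Lambda$, and put $e=d-2-\dim\sigma$, so that $-1\le e\le3$. Compute the local homology of $\Sigma\times\R$ at an interior point of $\sigma$ close to $\Lambda$. It shows that $\lk\sigma$ has the homology of $S^e$ if $\sigma\not\subset\Lambda$, and of a point if $\sigma\subset\Lambda$. We claim that $\lk\sigma$ is accordingly a PL $e$-sphere or a PL $e$-ball. For $e=-1$ the link is empty and there is nothing to prove. Links inside $\lk\sigma$ are links of larger simplices. So, by induction on $e$, the complex $\lk\sigma$ is a compact PL $e$-manifold with boundary $\Lambda\cap\lk\sigma$ if $\sigma\subset\Lambda$, and without boundary otherwise. For $e\le2$ its homology determines it.

If $e=3$, then $\sigma$ is a vertex $v$ of $\Lambda$; put $\Delta=\lk v$. The point $(v,0)$ has a basis of neighborhoods of the form (shrunken open star)$\,\times\,$(interval). With $\Lambda\times\R$ removed, these have the homotopy type of $\Delta\setminus\partial\Delta$, and the inclusions between them are homotopy equivalences. One such inclusion factors through a coordinate half-ball with its flat face removed, which is contractible. Thus $\Delta\setminus\partial\Delta$ is contractible, and so is $\Delta$. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), a compact contractible PL $3$-manifold is a ball. The claim follows.

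For small $\lambda>0$, the set $\Sigma\cap\{r\le\lambda\}$ is a derived neighborhood of $\Lambda$. A regular neighborhood of a compact, locally collarable subpolyhedron is a collar \cite[Chapter 3]{RS}. So this set is a cylinder over its frontier $Q\times\{\lambda\}$. By Proposition \ref{prop:zones}(3), $\Sigma$ is then $N$ with $Q\times[0,\eps]$ attached along the collared subset $Q\times\{\eps\}$. Therefore $\Sigma\cong N$.
\end{proof}

\begin{theorem}\label{thm:NE}
Let $(X,0)$ and $(Y,0)$ be blow-spherically equivalent, normally embedded definable germs.
\begin{enumerate}
\item $X_G$ and $Y_G$ are homeomorphic, and $X_F\setminus0$ and $Y_F\setminus0$ are homotopy equivalent.
\item If $\dim_0X\le5$, then $X_F\setminus0$ and $Y_F\setminus0$ are homeomorphic.
\end{enumerate}
The homeomorphisms extend over the origin.
\end{theorem}

\begin{proof}
Primes will denote the objects attached to $Y$. The equivalence $h$ carries $L_G$ to $L_G'$ and $L_F$ to $L_F'$. So Lemma \ref{lem:tube} applies to $T_G,T_G'$ and to $T_F,T_F'$, and gives
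$$C(P)\cong C(P'),\qquad C(\Sigma)\cong C(\Sigma'),\qquad(\Sigma\setminus\Lambda)\times\R\cong(\Sigma'\setminus\Lambda')\times\R.$$
The first and third relations prove (1), by Proposition \ref{prop:zones}. The second proves (2), by Proposition \ref{prop:low}, since $h$ preserves dimension.
\end{proof}

\section{The general case}

Let $X$ now be any closed definable germ of dimension $d$. The \emph{pamphlet with $s$ pages} is the union of $s\ge1$ copies of $\R^{d-1}\times[0,\infty)$, glued along the \emph{spine} $\R^{d-1}\times\{0\}$.

\begin{definition}
A direction $v\in L$ is \emph{simple of multiplicity $s$} if, near $v$, the pair $(\tilde X,L)$ is homeomorphic to this pamphlet with its spine. Such directions form a set $L_G^s$. We put $L_G=\bigcup_sL_G^s$ and $L_F=L\setminus L_G$.
\end{definition}

Here, as in Definition \ref{def:simpleNE}, we have made explicit that the chart takes $L$ to the spine. This is implicit in \cite{BFG}; without it the axis of a horn would count as a simple direction.

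The multiplicity is the number of local components of $\tilde X\setminus L$ at $v$. It is locally constant on $L_G$ and is preserved by blow-spherical equivalence. The argument of Remark \ref{rem:def} shows that $L_F$ is compact and definable and that only finitely many multiplicities occur. We define $X_F$ and $X_G$ as before, and Proposition \ref{prop:zones} holds unchanged. Let $X_G^s$ be the union of the components of $X_G$ whose closures in $\tilde X$ meet $L_G^s$.

\begin{proposition}\label{prop:split}
$T_G$ is the disjoint union of the open sets $T^s=L_G^s\cup X_G^s$. Each $T^s$ is a tube with core $L_G^s$, and its base $P^s$ satisfies $X_G^s\cup\{0\}\cong C(P^s)$.
\end{proposition}

\begin{proof}
The sets $L_G^s$ are closed in $T_G$, so they have disjoint open neighborhoods $O^s$. By $(*)$, some subtube lies in $\bigcup_sO^s$. For each $p\in P$, the part of $\{p\}\times(0,1)$ in this subtube is connected, so it lies in a single $O^s$. This partitions $P$ into open sets $P^s$, and $T_G$ into the open tubes $L_G^s\cup(P^s\times(0,1))$. By properness every segment $\{p\}\times(0,1)$ accumulates on the core. Hence $P^s\times(0,1)=X_G^s$, and Proposition \ref{prop:zones}(1) gives the cone.
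\end{proof}

Let $\hat L_G^s$ be the $s$-sheeted covering of $L_G^s$ whose points are the pairs formed by a direction $v$ and a page at $v$.

\begin{theorem}[Thin-thick decomposition]\label{thm:dec}
The thick zone is the disjoint union of the sets $X_G^s$. If $L_G^s\neq\emptyset$, the tangent link of $X_G^s$ has dimension $d-1$. Moreover $X_G^s\cup\{0\}$ is homeomorphic to the cone over $\hat L_G^s$.
\end{theorem}

\begin{proof}
The tangent link of $X_G^s$ contains the $(d-1)$-manifold $L_G^s$ and lies in $L$, which has dimension less than $d$. For the last assertion, cut $T^s$ open along its core by replacing each pamphlet chart with the disjoint union of its closed pages. The resulting space $\hat L_G^s\cup X_G^s$ is metrizable and maps properly onto $T^s$. It is therefore a tube with core $\hat L_G^s$ and the same base $P^s$. Near the core it is a manifold with boundary $\hat L_G^s$. Apply Lemma \ref{lem:tube} to this tube and a collar of its core.
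\end{proof}

\begin{theorem}\label{thm:gen}
If the definable germs $(X,0)$ and $(Y,0)$ are blow-spherically equivalent, then
\begin{enumerate}
\item $X_G$ and $Y_G$ are homeomorphic;
\item $X_G^s$ and $Y_G^s$ are homeomorphic for every $s$;
\item $X_F\setminus0$ and $Y_F\setminus0$ are homotopy equivalent.
\end{enumerate}
The homeomorphisms extend over the origin.
\end{theorem}

\begin{proof}
The equivalence preserves each $L_G^s$. Lemma \ref{lem:tube}, applied to the tubes $T^s$ of $X$ and of $Y$, gives (2) by Proposition \ref{prop:split}. Taking the union over $s$ gives (1). Applied to the tubes $T_F$, the lemma gives $(\Sigma\setminus\Lambda)\times\R\cong(\Sigma'\setminus\Lambda')\times\R$, and (3) follows from Proposition \ref{prop:zones}(3).
\end{proof}

\begin{remark}
In \cite{BFG} the base of the cone in Theorem \ref{thm:dec} is described through a normal embedding $\Phi:X'\to X$. This is a definable homeomorphism from a normally embedded set, bi-Lipschitz for the inner metrics \cite{BM}. It extends to a continuous map $\tilde\Phi$ of the modifications with finite fibres (\cite{BL}; see \cite[Section 4]{BFG0}), and the base used in \cite{BFG} is $\tilde\Phi^{-1}(L_G^s)$. No proof above depends on this description, but we check that it agrees with ours.

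The cluster set of $\Phi^{-1}$ along a page at $v$ is connected and lies in the finite set $\tilde\Phi^{-1}(v)$, so it is a point. This defines a continuous proper surjection $\hat L_G^s\to\tilde\Phi^{-1}(L_G^s)$. Suppose that two pages at $v$ give the same point $w$, and choose in each a path tending to $v$. For small $\rho$, the lifts of these paths contain points $x,y\in X'$ of norm $\rho$ with $\|x-y\|=o(\rho)$. Since $X'$ is normally embedded, $x$ and $y$ are joined in $X'$ by a path of length $o(\rho)$. This path avoids the origin and, in the modification, stays close to $w$. Its image joins the two pages near $v$ without meeting the spine, which is impossible. So the surjection is injective, hence a homeomorphism. Taking $\Phi=\mathrm{id}$ shows that all multiplicities of a normally embedded germ equal $1$, so the two definitions of simple directions agree for such germs.
\end{remark}

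\end{document}
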